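\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Riemann localisation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier local convolution on $\Sp^d$ is the Fourier--Laplace partial sum of degree $L$ with a cap about the evaluation point deleted from the integral. We find the exact order of its norm from the Sobolev space $\W_p^s$ to $\Lp_p$ for $d\ge2$, $1\le p\le\infty$ and $s\ge0$. The one exception is $d=3$, $s=0$, $3/2\le p\le3$, $p\ne2$, where we find it up to a factor $L^\eps$. We do the same for filtered sums, and give necessary and sufficient conditions for the Riemann localisation property. The upper bounds for $d=3$ and $10/7\le p\le10/3$ use the recently announced local smoothing estimate for the Euclidean wave equation; the other results just listed do not. From local smoothing we also derive the conjectured $\Lp_p$ bounds for spherical harmonic projections, and with them the localisation threshold for a smooth cut-off in every dimension.
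\end{abstract}

\section{Introduction}

The Fourier series of an integrable function on the circle converges to zero on every open arc where the function vanishes. This is Riemann's localisation principle. A quantitative form was stated by Hille and Klein \cite{HK} and proved by Telyakovski\u{\i} \cite{Te}. If an arc of radius $\delta$ about the evaluation point is deleted from the Dirichlet integral of degree $L$, then what remains is at most
\[
 c\,\delta^{-1}\bigl(L^{-1}\|f\|_1+\omega(f,L^{-1})_1\bigr),
\]
where $\omega$ is the modulus of continuity. Wang, Sloan and Womersley \cite{WSW} carried this question to the sphere $\Sp^d\subset\R^{d+1}$, $d\ge2$. In this paper we replace their estimates by optimal ones.

\subsection{Fourier case}

Let $\sigma$ be the normalised surface measure on $\Sp^d$. Write $\|\cdot\|_p$ for the norm of $\Lp_p=\Lp_p(\Sp^d,\sigma)$, with $\Lp_\infty:=C(\Sp^d)$. Let $\Y_\ell$ be the projection onto the spherical harmonics of degree $\ell$, and $Z_\ell(x\cdot y)$ its kernel. For $0<\delta<\pi$ the \emph{Fourier local convolution} is
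\[
 V_L^\delta f(x):=\int_{\dist(x,y)>\delta}v_L(x\cdot y)f(y)\dd\sigma(y),\qquad v_L:=\sum_{\ell=0}^LZ_\ell .
\]
Following \cite{WSW}, the \emph{Riemann localisation property} holds for $X\subset\Lp_p$ if, for all sufficiently small $\delta$, we have $\|V_L^\delta f\|_p\to0$ for every $f\in X$.

Let $\Delta^*$ be the Laplace--Beltrami operator. The Sobolev space $\W_p^s$ has norm $\|f\|_p+\|(-\Delta^*)^{s/2}f\|_p$, and $\W_p^0:=\Lp_p$. We write $\|V\|_{p,s}$ for the norm of $V:\W_p^s\to\Lp_p$. Let $T_\theta f(x)$ be the mean of $f$ over the points at distance $\theta$ from $x$, and put $\omega_2(f,u)_p:=\sup_{0<\theta\le u}\|f-T_\theta f\|_p$. The main theorem of \cite{WSW} is
\begin{equation}\label{eq:WSW}
 \|V_L^\delta f\|_p\le c\,\bigl(L^{\frac{d-3}2}\|f\|_p+L^{\frac{d-1}2}\,\omega_2(f,L^{-1/2})_p\bigr).
\end{equation}
It gives the localisation property for $\W_p^s(\Sp^2)$ when $s\ge2$. It is also shown in \cite{WSW} that the property fails for constant functions when $d\ge3$.

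Call $p$ \emph{central} if $|\frac12-\frac1p|\le\frac1{2d}$, and define
\[
 \gamma(p):=\max\Bigl\{d\Bigl|\frac12-\frac1p\Bigr|-\frac12,\,0\Bigr\},\qquad
 N_p(L):=\begin{cases}\bigl(\log(L+1)\bigr)^{(d-1)|\frac12-\frac1p|},&p\text{ central},\\ L^{\gamma(p)},&\text{otherwise}.\end{cases}
\]
If $d\ge3$, $p$ is central and $p\ne2$, let $N_p^*(L):=L^\eps$, with $0<\eps<1$ arbitrary but fixed. In all other cases let $N_p^*:=N_p$.

Some of our results use Sogge's local smoothing estimate on $\R^d$: for $p=\frac{2d}{d-1}$, every $\eps>0$ and all Schwartz functions $F$,
\begin{equation}
 \|e^{it|D|}F\|_{L^p(\R^d\times[1,2])}\le c_\eps\|(1+|D|^2)^{\eps/2}F\|_{L^p(\R^d)}.\tag{LS$_d$}
\end{equation}
For $d=3$ this is \cite[Theorem~1.1]{OA}. OpenAI has also announced a proof for all $d$, which is presented in \cite{XW}. These are recent preprints that we have not verified, so we name the estimate wherever it is used. For $V_L^\delta$ only the following assumption is needed. It is void when $d\ne3$.
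\begin{equation}
 \text{If $d=3$, $\tfrac{10}7\le p\le\tfrac{10}3$ and $p\ne2$, then (LS$_3$) holds.}\tag{H}
\end{equation}

The next three statements are special cases of Theorems~\ref{thm:upper}, \ref{thm:lower}, \ref{thm:order} and~\ref{thm:RL}.

\begin{theorem*}[Upper bound]
Let $d\ge2$, $1\le p\le\infty$ and $0<\delta<\pi$, and assume {\rm(H)}. Then for $f\in\Lp_p$ and $L\ge1$,
\begin{equation}\label{eq:new}
 \|V_L^\delta f\|_p\le c\,\bigl(L^{\frac{d-3}2}\|f\|_p+N_p^*(L)\,\omega_2(f,L^{-1})_p\bigr).
\end{equation}
\end{theorem*}

Compared with \eqref{eq:WSW}, the modulus is taken at $L^{-1}$, as on the circle. Its coefficient is also smaller by a power of $L$ whenever $1<p<\infty$.

\begin{theorem*}[Exact order]
Under the same assumptions, for $s\ge0$ and large $L$,
\begin{equation}\label{eq:exact}
 \max_{0\le j\le3}\|V_{L+j}^\delta\|_{p,s}\asymp L^{\frac{d-3}2}+L^{-s}N_p(L),
\end{equation}
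except possibly when $d=3$, $s=0$, $\frac32\le p\le3$ and $p\ne2$. In that case the left side lies between $cN_p(L)$ and $c_\eps L^\eps$.
\end{theorem*}

The maximum over consecutive degrees appears because the term $L^{(d-3)/2}$ carries an oscillating factor. As an example, for $d\ge4$ the rate $L^{(d-3)/2}$ holds on $\W_p^s$ exactly when $s\ge1-d/\max(p,p')$, whereas \cite{WSW} requires $s\ge2$.

\begin{corollary*}[Localisation]
On $\Sp^2$ the Riemann localisation property holds for $\W_p^s$ if and only if either $p=2$, or $s>0$ and $s\ge\gamma(p)$. On $\Sp^d$ with $d\ge3$ it fails for every non-zero integrable function.
\end{corollary*}

The corollary does not use local smoothing. It shows that on $\Sp^2$ localisation holds for $\Lp_2$ and for no other $\Lp_p$. For $p=1$ and $p=\infty$ the threshold is $s=1/2$, endpoint included.

\subsection{Filtered case}

\begin{definition}\label{def:filter}
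Let $g:[0,\infty)\to\R$ be constant on $[0,1]$ and zero on $(2,\infty)$, and let $r\ge0$ be an integer. The filter $g$ has \emph{order} $r$ if it is an $r$-fold primitive of a function of bounded variation; for $r=0$ this means that $g$ has bounded variation. It has \emph{exact order} $r$ if, in addition, $g|_{(1,2]}$ extends to a function in $C^{r+2}[1,2]$ and the jumps $J_j:=g^{(r)}(j+)-g^{(r)}(j-)$, $j=1,2$, are not both zero.
\end{definition}

The \emph{filtered local convolution} $V_{L,g}^\delta$ is defined like $V_L^\delta$, with the kernel $v_{L,g}:=\sum_\ell g(\ell/L)Z_\ell$. The indicator of $[0,1]$ has exact order $0$ and gives the Fourier case. The filters of smoothness $\kappa$ in \cite{WSW} have order $r=\kappa+1$, and the bound proved there for them is $L^{-r}$ times \eqref{eq:WSW}. We obtain $L^{-r}$ times \eqref{eq:new} for every filter of order $r$, with matching lower bounds when the order is exact.

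\begin{corollary*}[Filtered localisation]
A filter of exact order $r$ has the Riemann localisation property for $\W_p^s(\Sp^d)$ if and only if $r>\frac{d-3}2$ and
\begin{equation}\label{eq:cond}
 p=2,\qquad\text{or}\qquad r+s>0\ \text{ and }\ r+s\ge\gamma(p).
\end{equation}
\end{corollary*}

\subsection{Smooth cut-off}

The term $L^{(d-3)/2}$ comes from the edge of the deleted cap. To remove it, fix $\chi\in C^\infty[-1,1]$ with $0\le\chi\le1$, equal to $1$ on $[-1,\cos\delta]$ and to $0$ near $1$. Put
\[
 \widetilde V_{L,g}f(x):=\int_{\Sp^d}\chi(x\cdot y)\,v_{L,g}(x\cdot y)f(y)\dd\sigma(y).
\]
This equals the full filtered sum at $x$ whenever $f$ vanishes within distance $\delta$ of $x$. Assuming (LS$_d$) when $d\ge3$, we prove that $\widetilde V_{L,g}f\to0$ in $\Lp_p$ for all $f\in\W_p^s$ if and only if \eqref{eq:cond} holds. Thus with a smooth cut-off the Fourier partial sums localise in every dimension.

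This rests on Theorem~\ref{thm:proj}, which gives $\|\Y_n\|_{p\to p}\le cn^{\gamma(p)}$ for all non-central $p$. Sogge \cite{So} proved this bound for $d=2$, and for $p\ge\frac{2(d+1)}{d-1}$ in general. Kwon and Lee \cite{KL} reached $p>\frac{2(d+2)}d$, showed that the exponent is optimal, and noted that \cite{GHI} allows a further extension. The full range is the diagonal case of a conjecture stated in \cite[Section~1.1]{Kw}.

Pointwise and almost everywhere localisation have been studied extensively; see \cite{BC,BrC,CS} and the references in \cite{WSW}. We know of no earlier improvement of \eqref{eq:WSW}. We borrow the following ideas. The reduction of summation kernels to projections goes back to \cite{BC,So}. The logarithmic lower bound adapts Fefferman's argument \cite{Fe}, using Keich's construction \cite{Ke}; Euclidean results with the same power of the logarithm are in \cite{FS}. We pass from $\R^d$ to $\Sp^d$ by the Penrose transform, and local smoothing was recently transferred to hyperbolic space in a similar way \cite{Hyp}. The removal of the $\eps$-loss follows Tao's method of sparse balls \cite{Ta}.

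Section~\ref{sec:kernels} states the estimates for kernels and projections. Section~\ref{sec:local} proves the upper and lower bounds for local convolutions, and Section~\ref{sec:RL} combines them. Section~\ref{sec:proofs} contains the proofs for Section~\ref{sec:kernels}.

\medskip\noindent\textbf{Notation.}
We put $\nu:=(d-1)/2$. Constants implied by $\lesssim$, $\asymp$ and $O$ may depend on $d,p,s,\delta,g,\chi,\eps$, but not on $L$, $n$ or $f$. The cap with centre $x$ and radius $\rho$ is $\mathcal C(x,\rho)$. Polar coordinates about $x_0$ are $y=\exp_{x_0}(\phi\omega)$, with $0<\phi<\pi$ and $\omega\in\Sp^{d-1}$. The space of spherical polynomials of degree at most $M$ is $\Pol_M$, and $E_M(f)_p:=\inf_{P\in\Pol_M}\|f-P\|_p$. For a sequence, $\Delta c_\ell:=c_{\ell+1}-c_\ell$.

\section{Asymptotic properties of kernels and projections}\label{sec:kernels}

\subsection{Zonal harmonics}

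Let $P_\ell:=Z_\ell/Z_\ell(1)$, and recall that $Z_\ell(1)\asymp(\ell+1)^{2\nu}$. Put $w(\theta):=|\Sp^{d-1}||\Sp^d|^{-1}\sin^{d-1}\theta$. Convolution with a kernel $K(x\cdot y)$ multiplies harmonics of degree $\ell$ by
\[
 \widehat K(\ell):=\int_0^\pi K(\cos\theta)P_\ell(\cos\theta)w(\theta)\dd\theta .
\]
The function $z_n(\theta):=Z_n(\cos\theta)$ satisfies $(wz_n')'=-\Lambda_nwz_n$, where $\Lambda_n:=n(n+2\nu)$. Write $\lambda:=n+\nu$. By \cite[Theorems 7.32.2 and 8.21.13]{Sz} there is $C_d>0$ such that, for $0<\theta<\pi$,
\begin{equation}\label{eq:darboux}
 |z_n(\theta)|\lesssim\frac{\lambda^\nu}{\sin^\nu\theta},\qquad
 z_n(\theta)=\frac{C_d\lambda^\nu}{\sin^\nu\theta}\Bigl(\cos\bigl(\lambda\theta-\tfrac{\nu\pi}2\bigr)+O\Bigl(\frac1{\lambda\sin\theta}\Bigr)\Bigr).
\end{equation}
The derivative of a Gegenbauer polynomial is again one. Hence, on compact subsets of $(0,\pi)$,
\begin{equation}\label{eq:darboux2}
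 z_n'(\theta)=-\frac{C_d\lambda^{\nu+1}}{\sin^\nu\theta}\Bigl(\sin\bigl(\lambda\theta-\tfrac{\nu\pi}2\bigr)+O(\lambda^{-1})\Bigr).
\end{equation}

\subsection{Filtered kernels}

\begin{lemma}\label{lem:kernel}
Let $g$ have order $r$, and let $k:=r+1$. For large $L$,
\[
 (1-t)^kv_{L,g}(t)=\sum_{n=L-k}^{2L+k}b_nZ_n(t),\qquad\text{where}\quad\sum_n|b_n|\lesssim L^{-r}.
\]
\end{lemma}

\begin{lemma}\label{lem:asymp}
Let $g$ have exact order $r$. There is a smooth function $\Psi:(0,\pi)\to\mathbb C\setminus\{0\}$ such that, uniformly on compact subsets of $(0,\pi)$,
\begin{equation}\label{eq:vasymp}
 v_{L,g}(\cos\theta)=L^{\nu-r}\Bigl(\re\bigl[\Psi(\theta)(J_1e^{iL\theta}+2^\nu J_2e^{2iL\theta})\bigr]+O(L^{-1})\Bigr).
\end{equation}
For each fixed $\ell$, the operator $V_{L,g}^\delta$ multiplies harmonics of degree $\ell$ by
\begin{equation}\label{eq:mu}
 \mu_L(\ell)=-L^{\nu-1-r}\Bigl(w(\delta)P_\ell(\cos\delta)\im\bigl[\Psi(\delta)(J_1e^{iL\delta}+2^{\nu-1}J_2e^{2iL\delta})\bigr]+O_\ell(L^{-1})\Bigr).
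\end{equation}
\end{lemma}

The expansion \eqref{eq:vasymp} is a variant of the kernel expansions in \cite[Section~2]{WSW}.

\subsection{Projections}

For $0\le\delta<\pi$, let $K_n^\delta$ be the operator with kernel $Z_n(x\cdot y)\mathbf 1_{\dist(x,y)>\delta}$. Thus $K_n^0=\Y_n$. Put $p_*:=2(d+1)/(d-1)$. We use the following results of \cite{So} and \cite[Theorem~1.2]{KL}, respectively:
\begin{align}
 \|\Y_n\|_{2\to p}&\lesssim n^{\gamma(p)},&&p_*\le p\le\infty,\label{eq:sogge}\\
 \|\Y_n\|_{p\to p}&\lesssim n^{\gamma(p)},&&2(d+2)/d<p\le\infty.\label{eq:KL}
\end{align}

\begin{lemma}\label{lem:two}
Let $d=2$, $0\le\delta<\pi$ and $4\le p<\infty$. Then $\|K_n^\delta\|_{p\to p}\lesssim N_p(n)$ for $n\ge1$.
\end{lemma}

\begin{theorem}\label{thm:proj}
Let $d\ge2$, and assume {\rm(LS$_d$)} if $d\ge3$. Then $\|\Y_n\|_{p\to p}\lesssim N_p^*(n)$ for $1\le p\le\infty$ and $n\ge1$.
\end{theorem}

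\section{Local convolutions on the sphere}\label{sec:local}

\subsection{Preliminaries}

We collect standard facts, valid for $1\le p\le\infty$ and $M\ge1$; see \cite{DX}. The Ces\`aro means of order $d$ are uniformly bounded on $\Lp_p$. Summation by parts therefore gives
\begin{equation}\label{eq:mult}
 \Bigl\|\sum_\ell h(\ell/M)\Y_\ell\Bigr\|_{p\to p}\lesssim\|h\|_{C^{d+1}}
\end{equation}
for $h\in C^{d+1}[0,\infty)$ supported in $[0,2]$. Fix a smooth $\eta$ equal to $1$ on $[0,\frac45]$ and to $0$ on $[\frac9{10},\infty)$, and let $Q_M:=\sum_\ell\eta(\ell/M)\Y_\ell$. Then $Q_Mf\to f$ in $\W_p^s$ for every $f\in\W_p^s$.

For $P\in\Pol_M$ we have the Bernstein and Nikolskii inequalities
\[
 \|\nabla P\|_p\lesssim M\|P\|_p,\qquad\|P\|_{\W_p^s}\lesssim M^s\|P\|_p,\qquad\|P\|_u\lesssim M^{d/p-d/u}\|P\|_p\quad(u\ge p).
\]
The Jackson inequalities are
\begin{equation}\label{eq:jackson}
 E_{M/2}(f)_p\lesssim\omega_2(f,M^{-1})_p,\qquad E_{M/2}(f)_p\lesssim M^{-s}\|f\|_{\W_p^s}.
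\end{equation}
A dyadic decomposition then gives, for integers $l>s/2$,
\begin{equation}\label{eq:moment}
 \|f\|_{\W_p^s}\lesssim M^s\bigl(\|f\|_p+M^{-2l}\|(\Delta^*)^lf\|_p\bigr).
\end{equation}

A zonal convolution has the same norm on $\Lp_p$ and $\Lp_{p'}$. For $s>0$, the operator $\Y_0+(-\Delta^*)^{s/2}$ is an isomorphism of $\W_p^s$ onto $\Lp_p$, and its inverse is a zonal convolution. Hence $\|V\|_{p,s}\asymp\|V\|_{p',s}$ for every zonal convolution $V$.

\subsection{Upper bounds}

Multiplying a kernel by a smooth zonal function does little harm.

\begin{lemma}\label{lem:schur}
Let $K$ be an operator with bounded kernel $K(x,y)$. Suppose that $\|K\|_{p\to p}\le A$, and that $\|KP\|_p\le B\|P\|_p$ for $P\in\Pol_{3L/4}$. For $a\in C^\infty[-1,1]$, let $K^a$ have kernel $a(x\cdot y)K(x,y)$. Then for every $m\ge0$,
\[
 \|K^af\|_p\le c_{a,m}\bigl((B+AL^{-m})\|f\|_p+A\,E_{L/2}(f)_p\bigr).
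\]
\end{lemma}

\begin{proof}
Put $Z_{j,\xi}(x):=Z_j(x\cdot\xi)$. Since $a=\sum_j\widehat a(j)Z_j$ and $Z_j(x\cdot y)=\int Z_{j,\xi}(x)Z_{j,\xi}(y)\dd\sigma(\xi)$,
\[
 K^af=\sum_{j\ge0}\widehat a(j)\int_{\Sp^d}Z_{j,\xi}\,K(Z_{j,\xi}f)\dd\sigma(\xi).
\]
Here $|Z_{j,\xi}|\lesssim(j+1)^{2\nu}$, and $\widehat a(j)$ decays faster than any power of $j$. So $\|K^a\|_{p\to p}\lesssim A$. If $P\in\Pol_{L/2}$ and $j\le L/4$, then $Z_{j,\xi}P\in\Pol_{3L/4}$. Estimating the terms $j>L/4$ with $A$, we get $\|K^aP\|_p\lesssim(B+AL^{-m})\|P\|_p$. Now write $f=P+(f-P)$, with $P$ a best approximation to $f$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $0<\delta<\pi$, $1\le p\le\infty$ and $n\ge1$.

{\rm(i)} For $P\in\Pol_{4n/5}$ we have $\|K_n^\delta P\|_p\lesssim n^{\nu-1}\|P\|_p$.

{\rm(ii)} Under {\rm(H)}, $\|K_n^\delta\|_{p\to p}\lesssim n^{\nu-1}+N_p^*(n)$.
\end{lemma}

\begin{proof}
Let $m(\ell)=\int_\delta^\pi z_n(\theta)P_\ell(\cos\theta)w(\theta)\dd\theta$ be the multiplier of $K_n^\delta$. Green's formula gives
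\begin{equation}\label{eq:green}
 (\Lambda_n-\Lambda_\ell)\,m(\ell)=w(\delta)\bigl(z_n'(\delta)P_\ell(\cos\delta)-z_n(\delta)\,\partial_\delta P_\ell(\cos\delta)\bigr).
\end{equation}
The multiplier of $T_\delta$ is $P_\ell(\cos\delta)$. So for a polynomial $P$ with $\Y_nP=0$,
\[
 K_n^\delta P=w(\delta)\bigl(z_n'(\delta)T_\delta-z_n(\delta)\,\partial_\delta T_\delta\bigr)(\Lambda_n+\Delta^*)^{-1}P.
\]
The operator $T_\delta$ is a contraction on $\Lp_p$, and $|\partial_\delta T_\delta f|\le T_\delta|\nabla f|$. By \eqref{eq:darboux}, \eqref{eq:darboux2} and Bernstein's inequality, if also $P\in\Pol_{2M}$, then
\[
 \|K_n^\delta P\|_p\lesssim(n^{\nu+1}+n^\nu M)\,\|(\Lambda_n+\Delta^*)^{-1}P\|_p .
\]
Now $\Lambda_n-\Lambda_\ell=(n-\ell)(n+\ell+2\nu)$. By \eqref{eq:mult}, the operator $(\Lambda_n+\Delta^*)^{-1}Q_n$ has norm $O(n^{-2})$, and $(\Lambda_n+\Delta^*)^{-1}(Q_{2M}-Q_M)$ has norm $O(M^{-2})$ for $M\ge2n$. Hence
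\[
 \|K_n^\delta Q_n\|_{p\to p}\lesssim n^{\nu-1},\qquad\|K_n^\delta(Q_{2M}-Q_M)\|_{p\to p}\lesssim n^\nu M^{-1}\quad(M\ge2n).
\]
The first bound proves (i). Summing the second over $M=2n,4n,\dots$, we obtain
\[
 \|K_n^\delta-R\|_{p\to p}\lesssim n^{\nu-1},\qquad R:=K_n^\delta(Q_{2n}-Q_n).
\]

For (ii) we may assume $p\ge2$. Write $R=\sum\rho_\ell\Y_\ell$, the sum being over $\frac45n\le\ell\le\frac95n$. For these $\ell$ the right side of \eqref{eq:green} is $O(n)$, and $0\le m(n)\le1$. Thus $|\rho_\ell|\lesssim(1+|\ell-n|)^{-1}$, which settles $p=2$.

Let $R_j$ be the part of $R$ with $2^j\le1+|\ell-n|<2^{j+1}$. For $p\ge p_*$, \eqref{eq:sogge} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:block}
 \|R_jf\|_p\lesssim n^{\gamma(p)}\,2^{-j}\sum_{1+|\ell-n|<2^{j+1}}\|\Y_\ell f\|_2\lesssim2^{-j/2}n^{\gamma(p)}\|f\|_p .
\end{equation}
Summing over $j$ settles $p\ge p_*$. It remains to treat $2<p<p_*$.

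If $d\ge4$, then $\gamma(p_*)<\frac12\le\nu-1$. Interpolation between $2$ and $p_*$ gives $\|R\|_{p\to p}\lesssim n^{\nu-1}$.

If $d=2$, Lemma~\ref{lem:two} covers $p\ge4$. Interpolation between $2$ and $4$ gives the bound $(\log(n+1))^{1/2-1/p}$ for $2<p<4$.

Let $d=3$, so that $p_*=4$. If $3<p<4$, choose $u\in(3,p)$, with $u>10/3$ when $p>10/3$. By \eqref{eq:KL} or Theorem~\ref{thm:proj}, and the triangle inequality, $\|R_j\|_{u\to u}\lesssim n^{\gamma(u)}$. Interpolating with \eqref{eq:block} at the exponent $4$ gives $\|R_j\|_{p\to p}\lesssim2^{-cj}n^{\gamma(p)}$ for some $c>0$, and we sum over $j$. If $2<p\le3$, Theorem~\ref{thm:proj} gives $\|R\|_{p\to p}\lesssim n^{\eps/2}\sum|\rho_\ell|\lesssim n^\eps$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $1\le p\le\infty$, $0<\delta<\pi$, $f\in\Lp_p$ and $L\ge1$, and let $g$ have order $r$.

{\rm(i)} Under {\rm(H)},
\[
 \|V_{L,g}^\delta f\|_p\lesssim L^{-r}\bigl(L^{\frac{d-3}2}\|f\|_p+N_p^*(L)\,E_{L/2}(f)_p\bigr).
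\]

{\rm(ii)} Assume {\rm(LS$_d$)} if $d\ge3$. Then for every $m\ge0$,
\[
 \|\widetilde V_{L,g}f\|_p\le c_m\,L^{-r}\bigl(L^{-m}\|f\|_p+N_p^*(L)\,E_{L/2}(f)_p\bigr).
\]
In both estimates $E_{L/2}(f)_p$ may be replaced by $\omega_2(f,L^{-1})_p$ or by $L^{-s}\|f\|_{\W_p^s}$.
\end{theorem}

\begin{proof}
We may assume that $L$ is large. Put $a(t):=\chi(t)(1-t)^{-k}$, which is smooth on $[-1,1]$. By Lemma~\ref{lem:kernel},
\[
 V_{L,g}^\delta=\sum_nb_n(K_n^\delta)^a,\qquad\widetilde V_{L,g}=\sum_nb_n(\Y_n)^a,
\]
where $n\asymp L$, $\frac45n\ge\frac34L$ and $\sum|b_n|\lesssim L^{-r}$. Apply Lemma~\ref{lem:schur} to each term. For (i), Lemma~\ref{lem:trunc} allows $A\asymp L^{\nu-1}+N_p^*(L)$ and $B\asymp L^{\nu-1}$; note that $E_{L/2}(f)_p\le\|f\|_p$. For (ii), Theorem~\ref{thm:proj} allows $A\asymp N_p^*(L)$ and $B=0$. The last assertion follows from \eqref{eq:jackson}.
\end{proof}

\subsection{Lower bounds}

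Nothing in this subsection uses local smoothing. We start with a form of Keich's construction \cite{Ke}.

\begin{lemma}\label{lem:keich}
For $m\ge2$ and $e\in\{0,1\}^m$, let $l_e(u):=\sum_{i=1}^me_i2^{-i}(u-\frac{i-1}m)$.

{\rm(i)} For $0\le u\le\frac12$, the $2^{-m}$-neighbourhood of the set of values $l_e(u)$ has measure $O(1/m)$.

{\rm(ii)} For $u\ge2$ and $e\ne e'$, we have $|l_e(u)-l_{e'}(u)|\ge2^{-m}$.
\end{lemma}

\begin{proof}
(i) Choose $j\le\frac m2+1$ with $\frac{j-1}m\le u<\frac jm$. The terms with $i<j$ produce at most $2^{j-1}$ values. The others contribute at most $\sum_{i\ge j}2^{-i}(i-j+1)/m=2^{2-j}/m$ in absolute value. So the measure is at most $4/m+2^{j-m}$.

(ii) The numbers $u_i:=u-\frac{i-1}m$ decrease with $i$ and exceed $1$. If $e$ and $e'$ first differ at $j$, the difference is at least $2^{-j}u_j-\sum_{j<i\le m}2^{-i}u_i\ge2^{-m}u_j$.
\end{proof}

\begin{theorem}\label{thm:lower}
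Let $d\ge2$, $1\le p\le\infty$, $s\ge0$ and $0<\delta<\pi$, and let $g$ have exact order $r$.

{\rm(i)} For $V=V_{L,g}^\delta$ or $V=\widetilde V_{L,g}$, and all large $L$, we have $\|V\|_{p,s}\gtrsim L^{-r-s}N_p(L)$.

{\rm(ii)} Suppose that $J_2=0$ or $\delta\notin\{\frac\pi2,\frac{2\pi}3\}$. Let $f\in\Lp_1$ satisfy $P_\ell(\cos\delta)\Y_\ell f\ne0$ for some $\ell$. Then there is $c_f>0$ such that, for all large $L$,
\[
 \max_{0\le j\le3}\|V_{L+j,g}^\delta f\|_1\ge c_f\,L^{\frac{d-3}2-r}.
\]
\end{theorem}

\begin{proof}
(ii) The imaginary part in \eqref{eq:mu} is a non-trivial linear combination of the $L$th powers of $e^{\pm i\delta}$ and $e^{\pm2i\delta}$. By hypothesis, those of these numbers that occur are distinct. Inverting a Vandermonde matrix shows that the combination is bounded away from zero for at least one of any four consecutive $L$. Since $\Y_\ell V_{L,g}^\delta f=\mu_L(\ell)\Y_\ell f$ and $\Y_\ell$ is bounded on $\Lp_1$, the claim follows.

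(i) By duality we may assume $p\ge2$.

\emph{Non-central $p$.} Fix $x_0$, and let $f(y):=(1-t^2)^{k+d}v_{L,g}(t)$ with $t=x_0\cdot y$ and $k=r+1$. Lemma~\ref{lem:kernel} and \eqref{eq:darboux} give $\|f\|_\infty\lesssim L^{\nu-r}$. Both $f$ and $Vf$ are polynomials of degree $O(L)$. In particular $\|f\|_{\W_p^s}\lesssim L^{s+\nu-r}$.

The integrand of $Vf(x_0)$ is non-negative. Restrict it to a compact subinterval $I$ of $(\delta,\pi)$. By \eqref{eq:vasymp} and the Riemann--Lebesgue lemma,
\[
 Vf(x_0)\gtrsim\int_Iv_{L,g}(\cos\theta)^2\dd\theta\gtrsim L^{2\nu-2r}.
\]
Nikolskii's inequality gives $\|Vf\|_p\gtrsim L^{2\nu-2r-d/p}$. Hence $\|V\|_{p,s}\gtrsim L^{\nu-d/p-r-s}=L^{\gamma(p)-r-s}$.

\emph{Central $p$.} Fix $\theta_0\in(\delta,\pi)$ and put $X_1:=\tan(\theta_0/2)$. The map $(X,U)\mapsto(1,X,U)/|(1,X,U)|$ from $\R\times\R^{d-1}$ to $\Sp^d$ takes lines into great circles and is bi-Lipschitz on bounded sets. It takes $(\pm X_1,0)$ to two points at distance $\theta_0$.

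Let $h>0$ be a small constant. Choose $m$ with $2^{-m}\le L^{-1/2}<2^{1-m}$, and put $\varrho:=h^22^{-m}$. For $\ee=(e^1,\dots,e^{d-1})\in(\{0,1\}^m)^{d-1}$, let $S_\ee^\pm\subset\Sp^d$ be the image of the tube
\[
 \pm X_1\le X\le\pm X_1+\tfrac h2,\qquad\bigl|U_i-h^2\,l_{e^i}\bigl((X+X_1)/h\bigr)\bigr|<\tfrac\varrho2\quad(1\le i\le d-1).
\]
There are $\asymp L^\nu$ indices $\ee$, and each $S_\ee^\pm$ has measure $\asymp L^{-\nu}$. By Lemma~\ref{lem:keich}, the $S_\ee^+$ are disjoint, and $E:=\bigcup_\ee S_\ee^-$ satisfies $\sigma(E)\lesssim m^{1-d}$.

The tubes $S_\ee^+$ and $S_\ee^-$ surround the same great circle. Write nearby points as
\[
 y=(1-|y'|^2)^{1/2}(a\cos\tau+b\sin\tau)+y',\qquad y'\perp a,b,
\]
where $a,b$ are orthonormal vectors spanning this circle and $\tau$ increases with $X$. Then $\dd\sigma$ is a constant multiple of $\dd\tau\dd y'$. For $x\in S_\ee^-$ and $y\in S_\ee^+$, the distance $\theta=\dist(x,y)$ satisfies
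\[
 \theta=\theta_0+O(h),\qquad\theta=\tau(y)-\tau(x)+O(\varrho^2),
\]
with constants independent of $h$. The last error term obeys the same bound after two differentiations in $\tau(y)$. For small $h$ we have $\theta>\delta$, so the kernel of $V$ at $(x,y)$ is $v_{L,g}(\cos\theta)$.

Choose $j\in\{1,2\}$ with $J_j\ne0$. Let $f_\ee:=\beta_\ee e^{-ijL\tau}$, where $0\le\beta_\ee\le1$ is a product of a fixed bump in $\tau$ (suitably translated) and a fixed bump in $y'/\varrho$, supported in $S_\ee^+$. Then $\int\beta_\ee\dd\sigma\asymp L^{-\nu}$.

Insert \eqref{eq:vasymp} into $Vf_\ee(x)$ for $x\in S_\ee^-$, and expand the real part into four exponentials. Since $L\varrho^2\le h^4$, the term containing $e^{ijL\theta}$ equals
\[
 \tfrac12j^\nu J_jL^{\nu-r}e^{-ijL\tau(x)}\bigl(\Psi(\theta_0)+O(h)\bigr)\int\beta_\ee\dd\sigma .
\]
In the other three terms the phase has $\tau$-derivative of size $\asymp L$, so one integration by parts bounds them by $O(L^{-r-1})$. The remainder in \eqref{eq:vasymp} also contributes $O(L^{-r-1})$. Fixing $h$ small, we get $|Vf_\ee|\gtrsim L^{-r}$ on $S_\ee^-$ for large $L$.

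Let $f:=\sum_\ee\pm f_\ee$. The supports are disjoint, so $\|(\Delta^*)^lf\|_\infty\lesssim L^{2l}$ for each $l\ge0$. By \eqref{eq:moment}, $\|f\|_{\W_p^s}\lesssim L^s$. The average of $\int_E|Vf|^2\dd\sigma$ over all choices of signs is
\[
 \sum_\ee\int_E|Vf_\ee|^2\dd\sigma\gtrsim L^{-2r}\sum_\ee\sigma(S_\ee^-)\gtrsim L^{-2r}.
\]
For some choice of signs, H\"older's inequality therefore gives
\[
 \|Vf\|_p\gtrsim L^{-r}\sigma(E)^{\frac1p-\frac12}\gtrsim L^{-r}m^{(d-1)(\frac12-\frac1p)}.
\]
Since $m\asymp\log L$, the proof is complete.
\end{proof}

\section{Exact orders and the localisation property}\label{sec:RL}

In this section $d\ge2$, $1\le p\le\infty$, $s\ge0$, and $g$ has exact order $r$.

\begin{theorem}\label{thm:order}
Let $0<\delta<\pi$ and let $L$ be large.

{\rm(i)} Assume {\rm(H)}, and that $J_2=0$ or $\delta\notin\{\frac\pi2,\frac{2\pi}3\}$. Then
\[
 \max_{0\le j\le3}\|V_{L+j,g}^\delta\|_{p,s}\asymp L^{-r}\bigl(L^{\frac{d-3}2}+L^{-s}N_p(L)\bigr),
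\]
unless $d=3$, $s=0$, $\frac32\le p\le3$ and $p\ne2$. In that case $L^{-r}N_p(L)\lesssim\|V_{L,g}^\delta\|_{p,0}\lesssim L^{\eps-r}$.

{\rm(ii)} Assume {\rm(LS$_d$)} if $d\ge3$. Then $L^{-r-s}N_p(L)\lesssim\|\widetilde V_{L,g}\|_{p,s}\lesssim L^{-r-s}N_p^*(L)$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower}, taking $f=1$ in Theorem~\ref{thm:lower}(ii). If $N_p^*\ne N_p$ and we are not in the exceptional case of (i), then $d\ge4$, or $d=3$ and $s>0$. So $L^{\eps-s}\le L^{(d-3)/2}$ for small $\eps$.
\end{proof}

\begin{theorem}\label{thm:RL}
{\rm(i)} The operators $V_{L,g}^\delta$ have the Riemann localisation property for $\W_p^s$ if and only if $r>\frac{d-3}2$ and \eqref{eq:cond} holds. If $r\le\frac{d-3}2$, the property fails for every non-zero $f\in\Lp_1$.

{\rm(ii)} Assume {\rm(LS$_d$)} if $d\ge3$. Then $\|\widetilde V_{L,g}f\|_p\to0$ for all $f\in\W_p^s$ if and only if \eqref{eq:cond} holds.
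\end{theorem}

\begin{proof}
Condition \eqref{eq:cond} says exactly that $L^{-r-s}N_p(L)$ is bounded. It is necessary in both parts, by Theorem~\ref{thm:lower}(i) and the uniform boundedness principle. If $f\ne0$, then $\Y_\ell f\ne0$ for some $\ell$, and $P_\ell(\cos\delta)\ne0$ for all small $\delta$. So Theorem~\ref{thm:lower}(ii) gives the failure for $r\le\frac{d-3}2$.

For sufficiency, \eqref{eq:cond} makes $L^{-r-s}N_p^*(L)$ bounded for small $\eps$. By Theorem~\ref{thm:upper}, the operators are then uniformly bounded from $\W_p^s$ to $\Lp_p$. In (i) with $d=3$ we can avoid (H): here $r\ge1$, so by Lemma~\ref{lem:kernel} and \eqref{eq:darboux} the kernel has $\Lp_1$ norm $O(L^{1-r})=O(1)$. On polynomials the operators tend to zero, by \eqref{eq:mu} in (i) and by Theorem~\ref{thm:upper}(ii) in (ii). Polynomials are dense in $\W_p^s$, so the result follows.
\end{proof}

\begin{remark}
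We have not determined the exact order in the exceptional case of Theorem~\ref{thm:order}(i), nor in (ii) for central $p\ne2$ and $d\ge3$. An upper bound by $N_p(L)$ there would be a logarithmically sharp estimate of Bochner--Riesz type; compare \cite{FS}. It is not provided by (LS$_d$).
\end{remark}

\section{Proofs for Section~\ref{sec:kernels}}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:kernel} and~\ref{lem:asymp}}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We have $2(\ell+\nu)tP_\ell=(\ell+2\nu)P_{\ell+1}+\ell P_{\ell-1}$. So multiplying a kernel by $1-t$ replaces its multiplier $(c_\ell)$ by
\[
 (\mathcal Dc)_\ell=-\tfrac12\Delta^2c_{\ell-1}-\frac\nu{2(\ell+\nu)}\bigl(2\Delta c_{\ell-1}+\Delta^2c_{\ell-1}\bigr).
\]
Thus $b=\mathcal D^kc$ with $c_\ell=g(\ell/L)$. As $\mathcal D$ annihilates constants, $b_n=0$ unless $L-k\le n\le2L+k$. By induction and the product rule for differences,
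\[
 b_n=(-\tfrac12)^k\Delta^{2k}c_{n-k}+\sum_{j=1}^{2k}\alpha_j(n)\Delta^jc_{n-k},
\]
where $\alpha_j$ is a rational function of degree at most $\min(j-2k,-1)$.

If $h$ is an $r$-fold primitive of a function of bounded variation on $[0,4]$, then for fixed $j\ge1$ and large $L$,
\begin{equation}\label{eq:diff}
 \sum_{0\le\ell\le3L}|\Delta^jh(\ell/L)|\lesssim L^{-\min(j-1,r)}.
\end{equation}
Indeed, for $j\le r+1$, the difference $\Delta^{j-1}h(\ell/L)$ is $L^{1-j}$ times a fixed average of translates of $h^{(j-1)}$, which has bounded variation. Larger $j$ follow by the triangle inequality. Since $2k=2r+2$, we conclude that
\begin{equation}\label{eq:bn}
 \sum_n\bigl|b_n-(-\tfrac12)^k\Delta^{2k}c_{n-k}\bigr|\lesssim L^{-r-1},\qquad\sum_n|b_n|\lesssim L^{-r}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asymp}]
Let $u_+^0$ denote the indicator of $u>0$. The function $g(t)-\sum_{j=1,2}J_j(t-j)_+^r/r!$ satisfies \eqref{eq:diff} with $r+1$ in place of $r$. By \eqref{eq:bn},
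\begin{equation}\label{eq:pattern}
 b_n=L^{-r}(J_1\beta_{n-L}+J_2\beta_{n-2L})+b_n',\qquad\sum_n|b_n'|\lesssim L^{-r-1},
\end{equation}
where $\beta_l:=(-\frac12)^k\Delta^{2k}[(l-k)_+^r/r!]$ vanishes for $|l|>k$. Abel summation of $\sum_{l\ge1}l^re^{il\theta}$ gives
\[
 \sum_l\beta_le^{il\theta}=(1-\cos\theta)^k\,\Phi(\theta),\qquad\Phi(\theta):=\frac{(-i\partial_\theta)^r}{r!}\Bigl(-\frac12+\frac i2\cot\frac\theta2\Bigr).
\]
The function $(-1)^r\cot^{(r)}$ is a non-zero polynomial in $\cot$ with non-negative coefficients. So $\Phi$ has no zero in $(0,\pi)$. Inserting \eqref{eq:darboux} and \eqref{eq:pattern} into Lemma~\ref{lem:kernel} gives \eqref{eq:vasymp}, with
\[
 \Psi(\theta):=C_d(\sin\theta)^{-\nu}e^{i\nu(\theta-\pi/2)}\Phi(\theta).
\]

For \eqref{eq:mu}, put $a(\theta):=(1-\cos\theta)^{-k}P_\ell(\cos\theta)$, so that $\mu_L(\ell)=\sum_nb_n\int_\delta^\pi z_naw\dd\theta$. We have $|(wa')'|\le c_\ell w$ on $[\delta,\pi]$. Green's formula and \eqref{eq:darboux} give
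\[
 \Lambda_n\int_\delta^\pi z_naw\dd\theta=w(\delta)(z_n'a-z_na')(\delta)-\int_\delta^\pi z_n(wa')'\dd\theta=w(\delta)a(\delta)z_n'(\delta)+O_\ell(n^\nu).
\]
Now \eqref{eq:darboux2} and \eqref{eq:pattern} yield \eqref{eq:mu}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

We use H\"ormander's theorem \cite[Theorem~1.2]{Ho}. Let $a\in C_c^\infty(\R^2\times\R)$, and let $\varphi(z,\omega)$ be real and smooth, with $\det(\partial_\omega\nabla_z\varphi,\partial_\omega^2\nabla_z\varphi)\ne0$ on the support of $a$. Then the operator $H_Nh(z):=\int e^{iN\varphi}a\,h(\omega)\dd\omega$ satisfies
\[
 \|H_Nh\|_q\le c\,N^{-2/q}\Bigl(\frac q{q-4}\Bigr)^{1/4}\|h\|_u,\qquad q>4,\quad\frac3q+\frac1u=1 .
\]
The constant is uniform when the support is fixed, $a$ and $\varphi$ are bounded in $C^\infty$, and the determinant is bounded away from zero. Take $q=p$ if $p>4$, and $q=4+1/\log(N+2)$ if $p=4$. By H\"older's inequality, for $0<\rho\le1$ and $\lambda\ge1$,
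\begin{equation}\label{eq:horm}
 \|H_{\lambda\rho}\|_{p\to p}\lesssim\rho^{-2/p}\lambda^{-1/2}N_p(\lambda),\qquad4\le p<\infty .
\end{equation}

Let $0<\theta_0<\pi$ and $\rho\le c_0\sin\theta_0$, where $c_0$ is a small absolute constant. Let $\psi$ be supported in $[\theta_0-\rho,\theta_0+\rho]$, with $|\psi^{(j)}|\le c_j\rho^{-j}$ for all $j$. We claim that the operator $S$ with kernel $e^{\pm i\lambda\theta}\psi(\theta)$, $\theta=\dist(x,y)$, satisfies
\begin{equation}\label{eq:S}
 \|S\|_{p\to p}\lesssim\lambda^{-1/2}N_p(\lambda)\,\rho^{1-2/p}\sin\theta_0 .
\end{equation}
Replacing $y$ by $-y$ if necessary, we may assume $\theta_0\le\pi/2$. Fix $x_0$, and write $x=\exp_{x_0}(\rho z)$ and $y=\exp_{x_0}(\phi\omega)$. For $|z|\le1$, only the annulus $A(x_0):=\{|\phi-\theta_0|\le2\rho\}$ contributes to $Sf(x)$.

The function $G(\phi,\zeta,\omega):=\phi^{-1}\dist(\exp_{x_0}(\phi\zeta),\exp_{x_0}(\phi\omega))$ extends smoothly to $0\le\phi\le2$, $|\zeta|\le\frac14$. At $\zeta=0$ it equals $1$ and has $\zeta$-gradient $-\omega$. Hence
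\[
 \dist(x,y)=\phi+\rho\,\varphi(z,\omega),\qquad\varphi=\frac\phi\rho\Bigl(G\bigl(\phi,\tfrac\rho\phi z,\omega\bigr)-1\Bigr)=-z\cdot\omega+O(c_0),
\]
where the error bound holds in every $C^j$ norm on $\{|z|\le2\}\times\Sp^1$. For small $c_0$ the determinant condition holds uniformly. The amplitudes $\psi(\phi+\rho\varphi)$ are bounded in $C^\infty$. Apply \eqref{eq:horm} for each $\phi$, followed by the inequalities of Minkowski and H\"older:
\[
 \|Sf\|_{L^p(\mathcal C(x_0,\rho))}\lesssim\lambda^{-1/2}N_p(\lambda)\,(\rho\sin\theta_0)^{1-1/p}\|f\|_{L^p(A(x_0))}.
\]
Raise this to the power $p$ and integrate over $x_0$. The cap has measure $\asymp\rho^2$ and the annulus has measure $\asymp\rho\sin\theta_0$, so \eqref{eq:S} follows.

For $d=2$, the error term in \eqref{eq:darboux} is $O(\lambda^{-1/2}\sin^{-3/2}\theta)$, which has $\Lp_1$ norm $O(\lambda^{-1/2})$. In the main term insert a smooth Whitney partition of unity on $(\delta,\pi)$. Choose each piece to have half-length $\rho$ at most $c_0/2$ times its distance from $\{\delta,\pi\}$, with boundedly many pieces of each dyadic length. By \eqref{eq:S}, a piece contributes $O(N_p(\lambda)\rho^{1-2/p})$, and these bounds are summable.\qed

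\subsection{Proof of Theorem~\ref{thm:proj}}

For $d=2$ the theorem follows from Lemma~\ref{lem:two} with $\delta=0$, from \eqref{eq:sogge}, and from interpolation and duality. Let $d\ge3$, and put $p_d:=\frac{2d}{d-1}$ and $q:=p_d'=\frac{2d}{d+1}$. Recall that $\lambda=n+\nu$.

\medskip\noindent\emph{Step 1: central exponents.} We show that
\begin{equation}\label{eq:eps}
 \|\Y_n\|_{p_d\to p_d}=\|\Y_n\|_{q\to q}\lesssim n^\eps .
\end{equation}
All central $p$ then follow by interpolation. Write $p=p_d$.

The right side of (LS$_d$) is at most a constant times $\|F\|_p^{1-\eps}(\|F\|_p+\|\nabla F\|_p)^\eps$. Applying this to $F(\tau\,\cdot)$, $0<\tau\le2$, gives the same bound on $\R^d\times[\tau,2\tau]$ with an extra factor $\tau^{1/p}$. Summing over dyadic $\tau$ and using complex conjugation, we get
\begin{equation}\label{eq:cos}
 \|\cos(t|D|)F\|_{L^p(\R^d\times[0,4])}\lesssim\|F\|_p^{1-\eps}\bigl(\|F\|_p+\|\nabla F\|_p\bigr)^\eps .
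\end{equation}

Let $f\in\Pol_{2n}$ and $u(\theta,x):=\sum_\ell\cos((\ell+\nu)\theta)\Y_\ell f(x)$. Then $(\partial_\theta^2-\Delta^*+\nu^2)u=0$. Write $x=\exp_{x_0}(\phi\omega)$ and $\Omega:=\cos\theta+\cos\phi$. The Penrose map
\[
 (\theta,x)\mapsto(t,z):=\Omega^{-1}(\sin\theta,\ \omega\sin\phi)
\]
is a diffeomorphism of $\{|\theta|+\phi<\pi\}$ onto $\R^{1+d}$, and $U(t,z):=\Omega^\nu u(\theta,x)$ solves the Euclidean wave equation; see, for example, \cite[Section~3.1]{GN}. Moreover $U$ is even in $t$.

On the compact set $\mathcal K:=\{0\le\theta\le\frac\pi2,\ \phi\le\frac\pi4\}$ we have $t+|z|=\tan\frac{\theta+\phi}2<3$. There $\Omega$ and the Jacobian are bounded above and below. By finite speed of propagation, $U=\cos(t|D|)F$ on the image of $\mathcal K$, where $F$ is $U(0,\cdot)$ times a fixed cut-off equal to $1$ for $|z|\le3$. By \eqref{eq:cos} and Bernstein's inequality, $\|u\|_{L^p(\mathcal K)}\lesssim n^\eps\|f\|_p$. Finitely many choices of $x_0$ give
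\begin{equation}\label{eq:sphLS}
 \|u\|_{L^p([0,\pi/2]\times\Sp^d)}\lesssim n^\eps\|f\|_p .
\end{equation}

To bound $\Y_nf$ for general $f$, we may replace $f$ by $\frac12Q_{2n}(f+(-1)^nf(-\,\cdot))$. So assume that $f\in\Pol_{2n}$ contains only degrees $\ell\equiv n\pmod2$. For these degrees,
\[
 \frac4\pi\int_0^{\pi/2}\cos(\lambda\theta)\cos((\ell+\nu)\theta)\dd\theta=\mathbf 1_{\ell=n}+O(n^{-1}).
\]
Hence $\Y_nf=\frac4\pi\int_0^{\pi/2}\cos(\lambda\theta)u(\theta,\cdot)\dd\theta+P$, where $P\in\Pol_{2n}$ and $\|P\|_2\lesssim n^{-1}\|f\|_2$. Nikolskii's inequality gives $\|P\|_p\lesssim n^{-1/2}\|f\|_p$. Now \eqref{eq:eps} follows from \eqref{eq:sphLS}.

\medskip\noindent\emph{Step 2: one small cap.} From now on $f$ is real, which loses nothing. Put $C:=d(d+3)+1$, and let $R\ge2$ with $R^C\le\lambda$. Let $f$ be supported in $\mathcal C(x_0,R/\lambda)$. With $x=\exp_{x_0}(z/\lambda)$ and $y=\exp_{x_0}(\phi\omega)$, define
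\[
 H_f(\omega):=\lambda^\nu\int f(x)e^{-iz\cdot\omega}\dd\sigma(x),\qquad AH(y):=e^{i(\lambda\phi-\nu\pi/2)}(\sin\phi)^{-\nu}H(\omega).
\]
Integration in $\phi$ shows that $A:L^u(\Sp^{d-1})\to\Lp_u$ is uniformly bounded for $1\le u\le2$, and that $\|\re AH\|_q\asymp\|H\|_q$. We claim that
\begin{equation}\label{eq:cap}
 \|\Y_nf-C_d\re AH_f\|_q\lesssim R^{-1}\|f\|_q,\qquad\|\nabla H_f\|_\infty\lesssim R^{\nu+1}\|f\|_q,\qquad\|H_f\|_q\lesssim R^\eps\|f\|_q .
\end{equation}
H\"older's inequality gives $\|f\|_1\lesssim(R/\lambda)^\nu\|f\|_q$, and the second bound follows.

If $\sin\phi\ge2R/\lambda$, Taylor's formula gives $\lambda\dist(x,y)=\lambda\phi-z\cdot\omega+O(R^2/(\lambda\sin\phi))$. By \eqref{eq:darboux},
\[
 Z_n(x\cdot y)=C_d\lambda^\nu(\sin\phi)^{-\nu}\cos\bigl(\lambda\phi-z\cdot\omega-\tfrac{\nu\pi}2\bigr)+O\bigl(R^2\lambda^{\nu-1}(\sin\phi)^{-\nu-1}\bigr).
\]
Since $(\nu+1)q=d$, the error has $\Lp_q$ norm $O(R^2\lambda^{\nu-1}\log\lambda)$ in $y$ on this set. On the set $\sin\phi<2R/\lambda$, both $Z_n(x\cdot y)$ and the main term have $\Lp_q$ norm $O(R\lambda^{\nu-1})$, by \eqref{eq:darboux}. Minkowski's inequality bounds the first expression in \eqref{eq:cap} by a constant times $R^{\nu+2}\lambda^{-1}\log\lambda\,\|f\|_q$. This proves the first bound.

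For the third, write $f\dd\sigma=\lambda^{-d}F(z)\dd z$, with $F$ supported in $|z|\le R$. Then $H_f=\lambda^{-d/q}\widehat F|_{\Sp^{d-1}}$ and $\|f\|_q\asymp\lambda^{-d/q}\|F\|_{L^q(\R^d)}$. So the third bound is a statement about $F$ that does not involve $\lambda$, and we may prove it for one degree with $R^C\le\lambda\lesssim R^C$. For that degree, the first bound and \eqref{eq:eps} give $\|H_f\|_q\lesssim\|\Y_nf\|_q+\|f\|_q\lesssim R^{C\eps}\|f\|_q$. As $\eps$ is arbitrary, \eqref{eq:cap} is proved.

\medskip\noindent\emph{Step 3: sparse caps.} Let $R\ge2$. Let $x_i$ be at most $R$ points whose mutual distances lie in $[cR^C/\lambda,\pi/2]$, where $c>0$ is fixed. Let the $f_i$ have disjoint supports, with $f_i$ supported in $\mathcal C(x_i,R/\lambda)$. We show that $f=\sum f_i$ satisfies
\begin{equation}\label{eq:sparse}
 \|\Y_nf\|_q\lesssim R^\eps\|f\|_q .
\end{equation}
If $R^C>\lambda$ this follows from \eqref{eq:eps}, so assume $R^C\le\lambda$. Let $A_i$ and $(\phi_i,\omega_i)$ be the operator and the polar coordinates of Step~2 for the centre $x_i$.

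Fix $i\ne j$ and put $D:=\dist(x_i,x_j)$. Let $\alpha_i,\alpha_j$ be the angles at $x_i,x_j$ of the triangle $x_ix_jy$. Let $\xi\in\Sp^{d-2}$ be the direction of the component of $y$ orthogonal to $x_i$ and $x_j$. Then $\omega_i=e_i\cos\alpha_i+\xi\sin\alpha_i$ for a fixed unit vector $e_i$, and likewise for $j$. The laws of cosines and sines give
\[
 \sin\phi_j\dd\phi_j=\sin\phi_i\sin D\sin\alpha_i\dd\alpha_i\quad(\phi_i\text{ fixed}),\qquad\sin\phi_i\sin\alpha_i=\sin\phi_j\sin\alpha_j .
\]
Changing variables, we find
\[
 \langle A_iH,A_jH'\rangle=\frac{1}{|\Sp^d|\sin D}\iiint e^{i\lambda(\phi_i-\phi_j)}H(\omega_i)\overline{H'(\omega_j)}\,(\sin\alpha_i\sin\alpha_j)^{\frac{d-3}2}\dd\phi_i\dd\phi_j\dd\xi .
\]
Fix $\xi$ and $\phi_i+\phi_j$, and let $u:=\phi_i-\phi_j$ run over $(-D,D)$. By the half-angle formula, $\tan^2(\alpha_i/2)$ is a constant multiple of $\sin\frac{D-u}2/\sin\frac{D+u}2$, and $\tan^2(\alpha_j/2)$ is a constant multiple of the reciprocal. So both angles are monotone in $u$. Since $d\ge3$, the amplitude has supremum and total variation $O(\|H\|_{C^1}\|H'\|_{C^1})$. Integration by parts in $u$ gives
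\begin{equation}\label{eq:orth}
 |\langle A_iH,A_jH'\rangle|\lesssim(\lambda\sin D)^{-1}\|H\|_{C^1}\|H'\|_{C^1}\lesssim R^{-C}\|H\|_{C^1}\|H'\|_{C^1}.
\end{equation}

Let $\mathcal M$ be convolution on $\Sp^{d-1}$ with a standard smooth zonal approximate identity of radius $\rho:=R^{-\nu-2}$. Then $\|\mathcal MH\|_{C^1}\lesssim\rho^{-d}\|H\|_2$, and $R^{-C}\rho^{-2d}=R^{-1}$. By \eqref{eq:orth}, the map $(H_i)\mapsto\sum_iA_i\mathcal MH_i$ is uniformly bounded from $\ell^2(L^2)$ to $\Lp_2$. By the triangle inequality it is also bounded from $\ell^1(L^1)$ to $\Lp_1$. Interpolation and \eqref{eq:cap} give
\[
 \Bigl\|\sum_iA_i\mathcal MH_{f_i}\Bigr\|_q\lesssim\Bigl(\sum_i\|H_{f_i}\|_q^q\Bigr)^{1/q}\lesssim R^\eps\|f\|_q .
\]
Also by \eqref{eq:cap}, $\|H_{f_i}-\mathcal MH_{f_i}\|_\infty\lesssim R^{-1}\|f_i\|_q$. Hence $\|\Y_nf_i-C_d\re A_i\mathcal MH_{f_i}\|_q\lesssim R^{-1}\|f\|_q$. There are at most $R$ such errors, so \eqref{eq:sparse} follows.

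\medskip\noindent\emph{Step 4: a union of small caps.} We show that if $f$ is supported in at most $N$ caps of radius $1/\lambda$, where $N\ge2$, then
\begin{equation}\label{eq:N}
 \|\Y_nf\|_q\lesssim N^\eps\|f\|_q .
\end{equation}
After splitting $f$ into boundedly many parts, we may assume that the set $S$ of centres has diameter at most $\pi/2$. In this step we measure distances in units of $1/\lambda$. Let $B(x,R)$ be the set of points of $S$ within distance $R$ of $x$.

Fix an integer $K\ge1$ and put $R_l:=N^{C^l}$. For each $x\in S$ there is $0\le l<K$ with
\[
 \#B(x,R_{l+1})\le N^{1/K}\,\#B(x,R_l).
\]
Let $S_l$ be the set of $x$ for which this holds. Let $S_l'\subset S_l$ be a maximal subset with mutual distances greater than $2R_l$.

Suppose that $x,y\in S_l'$ are within distance $R_{l+1}/4$. Then $B(y,R_l)\subset B(x,R_{l+1}/2)\subset B(y,R_{l+1})$. So $B(y,R_l)$ contains at least a fraction $N^{-1/K}$ of $B(x,R_{l+1}/2)$. The sets $B(y,R_l)$ are disjoint, so for each $x$ there are at most $N^{1/K}$ such $y$, counting $x$ itself. A greedy colouring therefore splits $S_l'$ into at most $N^{1/K}$ classes, each of which is $R_l^C/4$-separated.

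The caps of radius $3R_l$ about the points of $S_l'$, $0\le l<K$, cover the support of $f$. Split $f$ into disjointly supported pieces accordingly, and apply \eqref{eq:sparse} to each class with $R=3R_l$. For every $\eps'>0$ this gives
\[
 \|\Y_nf\|_q\le c_{\eps'}\,KN^{1/K+\eps'C^K}\|f\|_q .
\]
Choosing first $K$ large and then $\eps'$ small proves \eqref{eq:N}.

\medskip\noindent\emph{Step 5: non-central exponents.} By duality it suffices to treat $1\le p<q$, where $\gamma(p)=d/p-d/q$. Replacing $f$ by $Q_{2n}f$, we may assume $f\in\Pol_{2n}$. Partition $\Sp^d$ into the Voronoi cells of a maximal $1/\lambda$-separated set. Let $a_1\ge a_2\ge\cdots$ be the suprema of $|f|$ over the cells. The Marcinkiewicz--Zygmund inequality \cite[Chapter~5]{DX} gives $\sum_ja_j^p\lesssim\lambda^d\|f\|_p^p$. Hence $a_j\lesssim j^{-1/p}\lambda^{d/p}\|f\|_p$.

Let $f_i$ be the restriction of $f$ to the cells with $2^i\le j<2^{i+1}$. By \eqref{eq:N} with $\eps<1/p-1/q$,
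\[
 \|\Y_nf\|_p\le\sum_{i\ge0}\|\Y_nf_i\|_q\lesssim\sum_{i\ge0}2^{i\eps}\,(2^i\lambda^{-d})^{1/q}\,2^{-i/p}\lambda^{d/p}\|f\|_p\lesssim n^{\gamma(p)}\|f\|_p .
\]
This completes the proof of Theorem~\ref{thm:proj}.\qed

\end{document}
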